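# Positive matrix integrals for the figure-eight and other two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct matrix models for a family of knots that includes the figure-eight, the twist knots $(2m)_1$ and hyperbolic two-bridge knots of every genus. The construction works for every simple gauge group and every representation. The measure is positive, convergent and independent of the representation. It is given explicitly, for double twist knots as a double Gaussian average of quantum Racah coefficients. The same integral describes cables of these knots and contains the torus knot model as a special case.

&nbsp;

A matrix model of a knot is a single measure on eigenvalues whose character averages give the invariants of the knot in all representations. For torus knots such a measure reproduces the Rosso–Jones formula [1] and was found in [2]. Its extension to other knots has been an open problem [3], already for the figure-eight knot $4_1$.

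In [4] an $SU(2)$ measure was obtained, as a formal series, by Laplace evolution of the colored Jones polynomial. Its lift to $SU(N)$ by two-body interactions fails for twist knots at fifth order in the coupling. Alexandrov and Melnikov [5] proposed a double integral with opposite couplings and expanded the $SU(2)$ invariants of $4_1$ in a basis of such integrals. Their coefficients change with the representation, and their basis does not extend to the series $(2m)_1$.

Later work concerns special colors. An analytic continuation of the Jones polynomial in the color was constructed in [6] and extended to symmetric representations of $SU(N)$ in [7]. The latter paper also gives a positive moment representation for a factor in the cyclotomic coefficients of twist knots, which is a different object from a measure on eigenvalues. Formulas for double twist knots in rectangular representations are given in [8].

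In this note we solve the problem for an infinite family of knots, with no restriction on the group or the representation. We use two known tools: Gaussian sums that implement twists [9,10], and completely positive multipliers on tensor categories [11]. The new observation is that twists of opposite handedness can be treated one by each tool. The representation then enters only through one character, and every other factor is positive.

Let $G$ be a compact, simply connected simple group with weight lattice $P$, dominant weights $P_+$, Weyl group $W$ and Weyl vector $\rho$. Short roots have squared length 2, and $q=e^{-g}$ with $g>0$. For $u$ in the span of the roots put

$$
\Delta_x(u)=\sum_{w\in W}\epsilon(w)e^{(wx,u)},\qquad
\Delta(u)=\Delta_\rho(u)=\prod_{\alpha>0}2\sinh\frac{(\alpha,u)}2,\qquad
\chi_\lambda=\frac{\Delta_{\lambda+\rho}}{\Delta},\tag{1}
$$

$$
u_\lambda=2g(\lambda+\rho),\qquad d_\lambda=\chi_\lambda(u_0),\qquad \theta_\lambda=q^{(\lambda,\lambda+2\rho)}.\tag{2}
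$$

We write $J_R(K)$ for the zero-framed Reshetikhin–Turaev invariant [12], equal to $d_R$ for the unknot. For $SU(N)$ it is the colored HOMFLY polynomial at $A=q^N$, and $\chi_R$ is the Schur polynomial in the $e^{u_i}$.

Two standard rules will be used. A full twist of a bundle of ribbons acts on each irreducible summand $V_\nu$ by $\theta_\nu^{\pm1}$, and we call the twist positive or negative accordingly. A suitably oriented zero-framed circle of color $\lambda$ around the bundle acts on $V_\nu$ by $\chi_\lambda(u_\nu)$. In particular, the invariant of the Hopf link is

$$
d_\nu\,\chi_\lambda(u_\nu)=d_\lambda\,\chi_\nu(u_\lambda).\tag{3}
$$

Our knots are built from the boundary $U$ of a flat rectangle $D=[0,L]\times[-1,1]\times\{0\}$. Draw parallel chords $B_1,\dots,B_s$ across $D$ at abscissas $L_1<\dots<L_s$. In the half-plane in front of $D$ draw disjoint chords $A_1,\dots,A_r$, with their ends on the front side of $U$ and away from the $B_j$. Each chord joins two antiparallel strands. Bring these strands together along the chord, and insert $a_i\ge1$ negative full twists at $A_i$ and $b_j\ge1$ positive full twists at $B_j$. We call the resulting family $\mathcal K$.

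If $r=s=k$ and the ends on the front side come in the order
$$A_1B_1A_2B_2\cdots A_kB_k\,A_k\cdots A_1,$$
the diagram is the four-plat of the two-bridge knot $C(2a_1,2b_1,\dots,2a_k,2b_k)$. This knot is hyperbolic and has genus $k$. For example, $C(2,2)=4_1$, and $C(2a,2)$ is the twist knot $(2a+2)_1$. Taking the mirror image reverses the list of entries. For these knots the results below therefore cover $q>1$ as well.

**Theorem.** *Let $K\in\mathcal K$, let $G$ be as above and let $0<q<1$. Formula (14) below defines a probability distribution $\pi_K$ on $P_+$ such that, for every representation $R$,*

$$
J_R(K)=\sum_{\mu\in P_+}\pi_K(\mu)\,\chi_R(u_\mu).\tag{4}
$$

*For coprime $m,n\geq1$ let $K_{m,n}$ be the $m$-strand $(m,n)$ cable of $K$ with negative twisting, so that $K_{1,n}=K$. Then*

$$
\theta_R^{-mn}J_R(K_{m,n})=\frac1Z\int du\;e^{-|u|^2/4mng}\,
\Delta\!\left(\frac um\right)\Delta\!\left(\frac un\right)\mathcal G\!\left(\frac un\right)\chi_R(u).\tag{5}
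$$

*The integral is over real $u$ and converges, and $Z$ is the same integral without $\chi_R$. The insertion*

$$
\mathcal G(u)=\sum_\mu\frac{\pi_K(\mu)}{d_\mu}\,\theta_\mu^{m/n}\,\chi_\mu(u)\tag{6}
$$

*is entire, positive for real $u$, and independent of $R$.*

For the unknot $\mathcal G=1$, and (5) is the torus knot model of [2].

We begin the proof with the Gaussian sums. For an integer $a\ge1$, the Weyl formula and antisymmetry give

$$
\sum_{\lambda\in P_+}\theta_\lambda^{1/a}\chi_\lambda\!\left(\frac{u_0}a\right)\chi_\lambda(u)
=\frac{e^{g|\rho|^2/a}}{\Delta(u_0/a)\Delta(u)}\sum_{w}\epsilon(w)\sum_{x\in P}e^{-g|x|^2/a+(x,\,u_0/a+wu)}.\tag{7}
$$

Put $u=u_\nu$ and shift $x$ by the weight $\rho+aw(\nu+\rho)$. The inner sum becomes a constant times $e^{ag|\nu+\rho|^2+(\rho,wu_\nu)}$, and the sum over $w$ cancels $\Delta(u_\nu)$. Hence

$$
\sum_\lambda\omega^{(a)}_\lambda\chi_\lambda(u_\nu)=\theta_\nu^{-a},\qquad
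\omega^{(a)}_\lambda=\frac{\theta_\lambda^{1/a}\chi_\lambda(u_0/a)}{Z_a}>0,\tag{8}
$$

where $Z_a$ is fixed by $\sum_\lambda\omega_\lambda^{(a)}d_\lambda=1$. So $a$ negative twists can be replaced by an encircling loop whose color is summed with positive weights.

Next put $a=1$ and $u=iy$ in (7), and shift $x$ by $\rho$. This gives Kostant's identity (see [9]), and Poisson summation shows that the result is positive:

$$
\vartheta_1(y):=\sum_\nu d_\nu\theta_\nu\chi_\nu(iy)
=c\sum_{x\in P}e^{-g|x|^2+i(x,y)}
=c'\sum_{\gamma\in P^*}e^{-|y-2\pi\gamma|^2/4g}.\tag{9}
$$

Here $c,c'>0$ and $P^*$ is the dual lattice. Let $[dy]$ be the normalized Haar measure of $G$ written on the maximal torus. Orthogonality of characters gives $d_\nu\theta_\nu=\int[dy]\,\vartheta_1(y)\chi_\nu(iy)$.

We now turn to the positive twists. For real $q$ the finite-dimensional modules of $U_q(\mathfrak g)$ are unitary, so it makes sense to call an intertwiner positive (semidefinite). Let $\varphi$ be a central element acting on $V_\nu$ by $\varphi_\nu$, and let $f$ be an intertwiner of $X\otimes Y$ with itself. Bend the outgoing $X$ leg of $f$ to the left until it lies next to the incoming one, apply $\varphi$ to $X^*\otimes X$, and bend the leg back. With $S$ the antipode, the result is the intertwiner

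$$
\Phi^X_\varphi(f)=\big(S(\varphi_{(1)})\otimes1\big)\,f\,\big(\varphi_{(2)}\otimes1\big).\tag{10}
$$

We claim that $\Phi^X_\varphi$ preserves positivity whenever

$$
\varphi_\nu=\frac1{d_\nu}\int\chi_\nu(iy)\,d\varrho(y)\tag{11}
$$

for a finite positive $W$-invariant measure $\varrho$ on the torus. This is an instance of the results of [11], and we include a direct proof.

Regard $\varphi$ as a functional on the $*$-algebra of matrix coefficients, with $\varphi(t^\nu_{ij})=\varphi_\nu\delta_{ij}$. If $\mathbf t$ is the unitary matrix of coefficients of $X$, then (10) equals $(\mathrm{id}\otimes\varphi)(\mathbf t^*f\,\mathbf t)$. It is thus enough to show that $\varphi$ is a positive functional.

We use the standard properties of the Haar state $h$ [13]. Coefficients of different irreducible modules are orthogonal. In suitable orthonormal bases,
$$h(t^{\nu*}_{ij}t^\nu_{kl})=\frac{\delta_{ik}\delta_{jl}}{\kappa_i d_\nu},\qquad \kappa_i>0 .$$
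For real $z$ the automorphisms $\sigma^z(t_{ij})=(\kappa_i\kappa_j)^zt_{ij}$ satisfy $\sigma^z(x)^*=\sigma^{-z}(x^*)$ and $h(xx')=h(x'\sigma^1(x))$.

The traces $\tau_\nu=\sum_it^\nu_{ii}$ span a copy of the $*$-algebra of classical characters. Take $\xi$ in this span and put $\eta=\sigma^{1/2}(\xi)$. The functional
$$x\mapsto h(\eta^*x\eta)=h\big(\sigma^{-1/2}(\xi\xi^*)\,x\big)$$
is positive. Since $\sigma^{-1/2}(\tau_\nu^*)=\sum_i\kappa_it^{\nu*}_{ii}$, its value on $t^\nu_{kl}$ is $\delta_{kl}/d_\nu$ times the coefficient of $\tau_\nu^*$ in $\xi\xi^*$. That coefficient is $\int[dy]\,|\xi|^2\chi_\nu$, so the claim holds for $d\varrho=|\xi|^2[dy]$. Every $\varrho$ is a weak limit of such measures, which proves the claim in general.

By (9), the twist $\theta$ has the form (11). Hence $\Phi^X_\theta$ preserves positivity, and so does $\Phi^X_{\theta^b}=(\Phi^X_\theta)^b$.

The next step is topological. Prolong each $A_i$ straight into $D$ as far as the long axis, and thicken it vertically to the heights $\pm\varepsilon$. Let $C_i$ be the zero-framed boundary of the resulting disc. By (8), the twists at $A_i$ can be replaced by $C_i$, colored by $\lambda_i$ and summed with the weights $\omega^{(a_i)}_{\lambda_i}$. These sums converge absolutely, because $V_R\otimes V_R^*$ has finitely many summands.

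Let $\Pi$ be the vertical plane through the long axis. Rotate the upper arcs of the $C_i$ upwards and the lower arcs downwards into $\Pi$. They become disjoint plane circles, symmetric about the axis, that pierce $D$ in $2r$ points. Read from left to right, the colors at these points form a tensor product $X$ of the $V_{\lambda_i}$ and their duals. Let $X_j$ be the product of the factors to the left of $B_j$.

Choose small numbers $\varepsilon_1<\dots<\varepsilon_s<\varepsilon$ and consider the nested boxes
$$[-\varepsilon_j,L_j]\times[-1-\varepsilon_j,1+\varepsilon_j]\times[-\varepsilon_j,\varepsilon_j].$$
The right face of the $j$-th box meets $U$ twice and misses the $C_i$. Twisting along this face produces the twists at $B_j$. The other five faces form a second disc with the same boundary, which we call a pocket. The pockets are disjoint from each other and from $U$.

Twisting along a disc is Dehn surgery on its boundary. The resulting framed link in $S^3$ therefore does not depend on which spanning disc is used, and we may twist along the pockets instead. This leaves $U$ untouched and acts only on the $C_i$.

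To read off the result, cut $\Pi\cup\{\infty\}$ along the segment $\Pi\cap D$. Before twisting, the $C_i$ form a tangle $\mathcal E:X\to X$ consisting of a planar system of caps followed by the reflected system of cups. The $j$-th pocket meets $\Pi$ in an arc. This arc crosses the incoming legs of $X_j$, passes around the left end of the segment, and crosses the outgoing legs of $X_j$. Twisting along it is exactly the operation (10). The link is thus the closure of

$$
\mathcal T=\Phi^{X_1}_{\theta^{b_1}}\circ\cdots\circ\Phi^{X_s}_{\theta^{b_s}}(\mathcal E),\tag{12}
$$

with $U$ a round circle around all its strands.

The operator $\mathcal E$ is positive. Indeed, the cap on $V_\lambda\otimes V_\lambda^*$ is a multiple of the adjoint of the cup, by Schur's lemma. The multiple is positive because their composite is $d_\lambda>0$. So $\mathcal E$ is a positive multiple of $ee^*$, where $e$ is the system of cups. It follows that $\mathcal T$ is positive, and so its traces on the multiplicity spaces satisfy
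$$T_\mu(\boldsymbol\lambda)=\operatorname{Tr}_{\operatorname{Hom}(V_\mu,X)}\mathcal T\ \ge0 .$$

The circle $U$ acts on $V_\mu\subset X$ by $\chi_R(u_\mu)$; for the opposite orientation of $K$ one replaces $\mu$ by its dual. We obtain

$$
J_R(K)=\sum_{\boldsymbol\lambda}\prod_i\omega^{(a_i)}_{\lambda_i}\sum_\mu T_\mu(\boldsymbol\lambda)\,d_\mu\,\chi_R(u_\mu).\tag{13}
$$

All terms are nonnegative, so the order of summation can be exchanged. This proves (4), with

$$
\pi_K(\mu)=d_\mu\sum_{\lambda_1,\dots,\lambda_r\in P_+}\ \prod_{i=1}^r\omega^{(a_i)}_{\lambda_i}\;T_\mu(\boldsymbol\lambda).\tag{14}
$$

The trivial representation $R$ gives $\sum_\mu\pi_K(\mu)=1$.

To pass from the sum to the integral, note that by (3) formula (4) can be written as

$$
\frac{J_R(K)}{d_R}=\mathcal J_K(u_R),\qquad \mathcal J_K(u)=\sum_\mu\frac{\pi_K(\mu)}{d_\mu}\chi_\mu(u).\tag{15}
$$

On real $u$ each character is convex and $W$-invariant. Therefore $|\chi_\mu(u)|\le\chi_\mu(u_R)$ whenever $\operatorname{Re}u$ lies in the convex hull of $Wu_R$. These hulls exhaust the space, so $\mathcal J_K$ is entire. Since $\theta_\mu\le1$, so is $\mathcal G$.

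For real $f>0$, integrating the product $\Delta_{R+\rho}(u)\Delta_{\mu+\rho}(u/f)$ term by term gives

$$
\int du\,e^{-|u|^2/4fg}\,\Delta(u)\Delta(u/f)\,\chi_\mu(u/f)\chi_R(u)
=c_f\,\theta_R^{-f}\theta_\mu^{-1/f}d_\mu\,\chi_R(u_\mu),\tag{16}
$$

where $c_f>0$ is independent of $R$ and $\mu$. The integrand is nonnegative, so we may multiply by $\pi_K(\mu)\theta_\mu^{1/f}/d_\mu$ and sum under the integral. The result is $c_f\theta_R^{-f}J_R(K)$.

Now recall the cabling formula of [1]. If $\chi_R(mu)=\sum_\nu c_\nu\chi_\nu(u)$, then
$$\theta_R^{-mn}J_R(K_{m,n})=\sum_\nu c_\nu\,\theta_\nu^{-n/m}J_\nu(K).$$
Taking $f=n/m$ and rescaling $u\to u/m$ yields (5). This completes the proof of the theorem.

Up to a constant, $\Delta\mathcal G$ is the Laplace evolution $e^{-(g/f)\nabla^2}(\Delta\mathcal J_K)$. The prescription of [4] therefore becomes exact when it is applied to the function (15) of all the eigenvalues, in place of a product of two-body factors.

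For the double twist knots $C(2a,2b)$ the weights take the form of a double average, as anticipated in [5]. Here $X=V_\lambda\otimes V_\lambda^*$, and the trace of $\Phi_\varphi^{V_\lambda}(\mathcal E)$ on $\operatorname{Hom}(V_\mu,X)$ is linear in $\varphi$. Write it as $\sum_\nu\mathsf S^\lambda_{\mu\nu}d_\nu\varphi_\nu$. Then $\mathsf S^\lambda_{\mu\nu}$ is the Racah coefficient, traced over multiplicities, that enters the usual formula

$$
J_\lambda\big(C(2a,2b)\big)=\sum_{\mu,\nu}d_\mu\theta_\mu^{-a}\;\mathsf S^\lambda_{\mu\nu}\;d_\nu\theta_\nu^{b}.\tag{17}
$$

Taking for $\varrho$ in (11) the measure on a single Weyl orbit shows that these coefficients are the Fourier coefficients of a nonnegative function:

$$
\Gamma_\mu(\lambda,y)=\sum_\nu\mathsf S^\lambda_{\mu\nu}\chi_\nu(iy)\ge0,\qquad
\mathsf S^\lambda_{\mu\nu}=\int[dy]\,\Gamma_\mu(\lambda,y)\overline{\chi_\nu(iy)}.\tag{18}
$$

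Formula (14) becomes

$$
\pi_K(\mu)=d_\mu\sum_\lambda\int[dy]\;\omega_\lambda^{(a)}\,\Gamma_\mu(\lambda,y)\,\vartheta_b(y),\qquad
\vartheta_b(y)=\sum_\nu d_\nu\theta_\nu^b\chi_\nu(iy).\tag{19}
$$

The function $\vartheta_b$ is positive, since it is obtained from $\vartheta_1$ by the heat flow on $G$. For $4_1$ the two weights contain the Gaussians $e^{-u^2/4g}$ at $u=u_\lambda$ and $e^{+u^2/4g}$ at $u=iy$, so the couplings are opposite. The kernel $\Gamma$ depends neither on $R$ nor on the numbers of twists.

For twist knots the weights can be made more explicit. Let $b=1$, identify $X$ with $\operatorname{End}V_\lambda$, and write $\mathcal R_{21}\mathcal R=\sum M'\otimes M''$ for the monodromy of the universal $R$-matrix. Then $\mathcal E(x)=\operatorname{tr}(q^{2\rho}x)\,1$, and (10) gives

$$
\mathcal T(x)=\theta_\lambda^2\sum S(M')\operatorname{tr}\big(q^{2\rho}M''x\big).\tag{20}
$$

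Take $G=SU(2)$ and $\lambda=l$, of dimension $l+1$, and put $[n]=(q^n-q^{-n})/(q-q^{-1})$. We use the coproduct $E\mapsto E\otimes q^H+1\otimes E$, $F\mapsto F\otimes1+q^{-H}\otimes F$, for which
$$
\mathcal R=q^{H\otimes H/2}\sum_n\gamma_nE^n\otimes F^n,\qquad \gamma_n=q^{n(n-1)/2}\frac{(q-q^{-1})^n}{[n]!}.
$$
The highest vector of $V_{2j}\subset\operatorname{End}V_l$ is $E^j$, so $\mathcal T(E^j)=T_{2j}(l)E^j$. Apply this equality to the lowest vector of $V_l$. Only the Cartan part of $\mathcal R_{21}$ and the term $n=j$ of $\mathcal R$ survive. Using $S(E)=-Eq^{-H}$ we get
$$
T_{2j}(l)=(-1)^j\,\theta_l^2\,\gamma_j\,q^{jl-j(j-1)}\operatorname{tr}\big(q^{(l+1)H}F^jE^j\big).
$$
On the vector of weight $2i-l$, the operator $F^jE^j$ acts by $[i+j]!\,[l-i]!/([i]!\,[l-i-j]!)$. In terms of Gaussian binomial coefficients this gives

$$
T_{2j}(l)=q^l\,(q^2;q^2)_j\sum_{i=0}^{l-j}q^{2(l+1)i}\binom{i+j}{j}_{q^2}\binom{l-i}{j}_{q^2},\tag{21}
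$$

which is visibly positive. Consequently, in the spin $p/2$ representation,

$$
J_{[p]}\big(C(2a,2)\big)=\sum_{j\ge0}\big[(p+1)(2j+1)\big]\;
\frac1{Z_a}\sum_{l\ge j}q^{l(l+2)/2a}\,[l+1]_{q^{1/a}}\,T_{2j}(l).\tag{22}
$$

The case $a=1$ is the figure-eight knot. In contrast with the expansion of [5], one set of coefficients serves all $p$.

Positivity also constrains the invariants themselves. The function (15) is convex and $W$-invariant. If $R'-R$ is a nonnegative combination of positive roots, then $u_R$ lies in the convex hull of $Wu_{R'}$, and hence

$$
\frac{J_{R'}(K)}{d_{R'}}\ \ge\ \frac{J_R(K)}{d_R}\ \ge\ 1.\tag{23}
$$

For the two-bridge knots above this holds for all $q>0$. In particular, none of their colored invariants has a positive real zero, for any simple group.

The zero framing in (4) cannot be improved. For real $u$ one has $\chi_R(u)\ge\dim R$, so any positive model on real eigenvalues obeys the same bound. Let $c_2$ be the coefficient of $z^2$ in the Conway polynomial. In the fundamental representation of $SU(2)$, every knot has the standard expansion

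$$
\theta_{[1]}^{-f}J_{[1]}=2e^{3fg/2}\left(1+\left(\tfrac12-12c_2\right)g^2+O(g^3)\right).\tag{24}
$$

For small $g$, no knot therefore has such a model with $f<0$, and no knot with $c_2>0$ has one with $f=0$. The double twist knots whose twists have equal handedness have $c_2=ab>0$. Thus, among two-bridge knots of genus one, the theorem covers exactly those that have a positive zero-framed model on real eigenvalues for all $q$.

The construction can be iterated. Suppose that $K'$ satisfies (4), and tie the two strands at $A_i$ into $K'$ instead of twisting them. By (15) this multiplies $V_\nu$ by $\sum_\lambda\pi_{K'}(\lambda)d_\lambda^{-1}\chi_\lambda(u_\nu)$. The proof used only that the weights in (8) are nonnegative, so it applies with $\omega_\lambda$ replaced by $\pi_{K'}(\lambda)/d_\lambda$. The case $r=s=b_1=1$ gives positive models for all iterated untwisted Whitehead doubles of $4_1$ with this sign of the clasp.

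We have not constructed a model for every knot, and (24) shows that (4) cannot hold for all of them. We also work at real $q$ and fixed $G$, and we do not claim that the measure is unique. The nearest open case is that of chords $B_j$ that are disjoint but not parallel. The pockets then surround strands in the middle of $X$, where the positivity argument for (10) no longer applies.

**References**

[1] M. Rosso and V. Jones, J. Knot Theory Ramif. 2 (1993) 97. For the cabling form see also A. Aiston, q-alg/9711015.

[2] R. Lawrence and L. Rozansky, Commun. Math. Phys. 205 (1999) 287; M. Mariño, hep-th/0207096; M. Tierz, hep-th/0212128; A. Brini, B. Eynard and M. Mariño, arXiv:1105.2012.

[3] A. Morozov, A. Popolitov and Sh. Shakirov, arXiv:2102.11187; A. Petrou and S. Hikami, arXiv:2307.05919.

[4] A. Alexandrov, A. Mironov, A. Morozov and And. Morozov, arXiv:1407.3754.

[5] A. Alexandrov and D. Melnikov, arXiv:1411.5698.

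[6] R. Kashaev, V. Mangazeev and M. Mariño, arXiv:2610.24247.

[7] H. Fang, arXiv:2611.31827.

[8] Ya. Kononov and A. Morozov, arXiv:2609.09437; H. Fang and T. Zhou, arXiv:2610.00303.

[9] P. Etingof and A. Kirillov Jr., q-alg/9712051.

[10] K. Habiro, Invent. Math. 171 (2008) 1; A. Beliakova and T. T. Q. Lê, Compositio Math. 143 (2007) 1593.

[11] S. Popa and S. Vaes, arXiv:1412.2732; S. Neshveyev and M. Yamashita, arXiv:1501.07390; K. De Commer, A. Freslon and M. Yamashita, arXiv:1306.6064.

[12] N. Reshetikhin and V. Turaev, Commun. Math. Phys. 127 (1990) 1.

[13] S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Société Mathématique de France, 2013, Chapters 1 and 2.
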